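# Number of attractors and period-doubling transition to chaos at every resonance of the stochastic web with weak nonlinear dissipation

Claude

*Autonomous unpublished manuscript*

*A linear oscillator driven by resonant pulses and perturbed by weak Van der Pol dissipation μ is considered. It is proved that, for every resonance order q ≥ 3 and every pulse amplitude, the number of stable cycles of period q is asymptotic to a positive multiple of |μ|^(−2/3). It is also proved that every interval of amplitudes contains complete Feigenbaum cascades and strange attractors once the dissipation is weak enough. The period-doubling transition to chaos is therefore not confined to the third-order resonance.*

## Introduction

An area-preserving map has no attractors, but a weak dissipative perturbation can turn a large number of its islands into coexisting stable cycles [3]. The chaotic attractors of such systems are hard to detect, and computed bifurcation diagrams usually show an abrupt passage to chaos [4].

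The linear oscillator driven by resonant pulses is a special case, since it is degenerate in the sense of KAM theory and its phase plane carries Zaslavsky's stochastic web [2]. Savin and Savin [5] studied this web numerically with linear damping. Felk, Kuznetsov and Savin [1] introduced damping of Van der Pol type and described how the attractors disappear as it grows. They also concluded from bifurcation diagrams that period doubling leads to chaos only when the resonance order is q = 3. I know of no rigorous result on either question for this system.

This work has two aims. The first is to find the asymptotic number of the coexisting attractors. The second is to show that period-doubling cascades occur for every q, and become dense on the amplitude axis as the dissipation vanishes.

Both results come from the region at distance |μ|^(−1/3) from the origin, where the dissipation acts as a finite drift. The bifurcations of the web with drift are shown to be nondegenerate by means of Ax's transcendence theorem [6]. Near them we use the Bogdanov–Takens scaling for maps [10, 11], Ushiki's theorem [7] and Takens' theorem on analytic families [8]. The passage from a generic homoclinic tangency to cascades and strange attractors is classical [13–19].

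## 1. The stochastic web with weak nonlinear dissipation

The system of [1] is

$$\ddot x+(\gamma-\mu x^2)\dot x+\omega_0^2x=-\frac{\omega_0K}{T}\cos(x+\varphi)\sum_n\delta(t-nT),\tag{1}$$

where μ < 0 and $q=2\pi/(\omega_0T)\ge3$ is an integer. Put

$$\alpha=2\pi/q,\qquad\kappa=K/T,\qquad\varepsilon=(-\mu/\omega_0)^{1/3},\qquad\theta=-\gamma/(\omega_0\varepsilon).$$

In the time $\tau=\omega_0t$ the system becomes

$$x'=y,\quad y'=-x+(\varepsilon\theta-\varepsilon^3x^2)y,\qquad y\mapsto y-\kappa\cos(x+\varphi)\ \text{ at }\tau_j=j\alpha.\tag{2}$$

Let F be its stroboscopic map, taken just before the pulses. We consider small ε and θ. This includes the limit γ, μ → 0 with γ/μ bounded.

**Theorem 1.** *Fix q ≥ 3, φ and κ > 0. Let N be the number of attracting cycles of F of period q. As ε, θ → 0, the product ε²N tends to a finite positive limit, given by (10) below.*

**Theorem 2.** *Fix q ≥ 3, φ and an open interval I ⊂ (0, ∞). There are ε₀, c > 0 with the following property whenever 0 < ε < ε₀ and |θ| < ε₀. At least cε⁻² dissipative saddle cycles of period q, lying in different parts of the plane, each have a quadratic homoclinic tangency at some κ ∈ I which unfolds generically with κ. Every neighbourhood of each such κ contains:*

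*(a) a complete period-doubling cascade: values $\kappa_1<\kappa_2<\dots\to\kappa_\infty$ at which attracting cycles of periods n, 2n, 4n, … successively double, with $(\kappa_l-\kappa_{l-1})/(\kappa_{l+1}-\kappa_l)\to4.669\ldots$ and with a Feigenbaum Cantor attractor at $\kappa_\infty$;*

*(b) a set of positive measure for which F has a Hénon-like strange attractor;*

*(c) an interval in which a residual set of values gives infinitely many attracting cycles.*

Let us pass to the rotating frame. Put $e(\tau)=(\cos\tau,\sin\tau)$, $x=\langle e,w\rangle$ and $y=\langle e',w\rangle$. Choose a base point $w_0$ and write

$$w=w_0+u,\qquad W=\varepsilon w_0,\qquad\chi(\tau)=\langle e,W\rangle,\qquad\psi_j=\langle e(\tau_j),w_0\rangle\bmod2\pi.$$

Then (2) reads

$$u'=e'\,[\theta-(\chi+\varepsilon\langle e,u\rangle)^2]\,(\chi'+\varepsilon\langle e',u\rangle),\qquad u\mapsto u-\kappa e'\cos(\langle e,u\rangle+\psi_j+\varphi)\ \text{ at }\tau_j.\tag{3}$$

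Near $w_0$, the map $F^q$ is the time-2π map f of (3). It is analytic in u, κ and $P=(W,\psi,\theta,\varepsilon)$, including at ε = 0. Liouville's formula gives

$$\log\det Df=-\pi\varepsilon\,(|W|^2-2\theta)+O(\varepsilon^2).\tag{4}$$

At θ = ε = 0 we call this map the *web with drift* and denote it by G. It is a composition of translations and entire shears, so it preserves area and extends to an automorphism of ℂ².

The phase vectors $\psi(w_0)$ are dense in a closed subgroup ℍ of the q-torus. Let dψ be its normalized Haar measure. The Riemann–Lebesgue lemma, applied to the characters of ℍ, gives

$$\varepsilon^2\int\phi(\varepsilon w_0,\psi(w_0))\,dw_0\longrightarrow\iint\phi\,d\psi\,dW\tag{5}$$

for continuous ϕ with compact support. In particular, every nonempty open subset of ℝ² × ℍ is realized by at least cε⁻² base points at mutual distance at least 1.

## 2. Fixed points of the web with drift

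Write $W=r(\cos\beta,\sin\beta)$ and $\rho=r^3/4$. For θ = ε = 0, the function $x=\langle e,u\rangle$ satisfies

$$x''+x=\rho[\sin(\tau-\beta)+\sin3(\tau-\beta)]$$

between the pulses. Put $x_j=x(\tau_j)$ and $\xi_j=x_j+\psi_j+\varphi$. By variation of constants, the fixed points of G correspond to the q-periodic solutions of

$$(Lx)_j+\kappa\cos\xi_j=\rho g_j,\tag{6}$$

where

$$(Lx)_j=\frac{x_{j+1}+x_{j-1}-2x_j\cos\alpha}{\sin\alpha},\qquad g_j=g(\tau_j-\beta),\qquad g(t)=\alpha\sin t+\tfrac12\sin2\alpha\,\sin3t.$$

The kernel of L consists of the sequences $\langle e(\tau_j),w\rangle$. For even q, call $j'=j+q/2$ the *partner* of j. Then $g_{j'}=-g_j$, and we lift ψ to real numbers so that $\psi_{j'}=-\psi_j$. Comparing first harmonics shows that $g_n/g_j$ is a nonconstant function of β unless n is j or its partner.

Put $s_j=\kappa\sin\xi_j$. The Jacobian matrix of (6) is $A=L-\operatorname{diag}(s_j)$. By the transfer-matrix formula, tr DG is affine in each $s_j$, with top term a nonzero multiple of $\prod s_j$. Moreover, det A is a fixed nonzero multiple of 2 − tr DG.

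A solution is *degenerate* if det A = 0. It is a *fold* if ker A is spanned by a single vector v with

$$\sum v_n\cos\xi_n\ne0,\qquad\sum v_n^3\cos\xi_n\ne0.\tag{7}$$

These conditions say that the fixed point equation reduces to $a_1(\kappa-\kappa_0)+a_2X^2+\dots=0$ with $a_1a_2\neq0$.

**Proposition 1.** *(a) For every κ > 0 there are W ≠ 0 and ψ ∈ ℍ for which G has an elliptic fixed point.*

*(b) Every open interval I ⊂ (0, ∞) contains a value of κ at which G has a fold for some W ≠ 0 and ψ ∈ ℍ.*

We use Ax's theorem [6]: if analytic functions $y_1,\dots,y_d$ on a connected manifold are linearly independent over ℚ modulo constants, then $\mathbb C(y_1,\dots,y_d,e^{y_1},\dots,e^{y_d})$ has transcendence degree at least $d+\operatorname{rank}(dy)$ over ℂ. Standard facts about analytic and subanalytic sets are taken from [12].

**Lemma 1.** *Fix ψ. Let Σ be a connected analytic manifold of solutions (x, κ, ρ, β) of (6) with κ > 0. Let **k** be the field generated over ℂ by the functions $\xi_j$ on Σ.*

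*(i) The field $\mathbf k(\kappa,\rho,e^{i\beta})$ has transcendence degree at least dim Σ over **k**.*

*(ii) If tr DG is constant on Σ, then κ is algebraic over $\mathbf k(\rho,e^{i\beta})$. If in addition κ is constant and no $g_j$ vanishes identically, then ρ is algebraic over $\mathbf k(e^{i\beta})$.*

*Proof.* Put $c_j=-(Lx)_j\in\mathbf k$. By (6),

$$\kappa\cos\xi_j=\rho g_j+c_j,\qquad s_j^2=\kappa^2-(\rho g_j+c_j)^2.\tag{8}$$

Let d be the dimension of the ℚ-span of the $\xi_j$ modulo constants, and let $d'$ be the rank of dξ. Then **k** has transcendence degree at most d over ℂ, while $\mathbb C(\xi,e^{i\xi})$ has degree at least $d+d'$.

Among κ, ρ, $e^{i\beta}$ there are $\dim\Sigma-d'$ functions that are functionally independent over ξ. Adjoining them raises the degree to at least $d+\dim\Sigma$. By (8), the $e^{i\xi_j}$ are algebraic over $\mathbf k(\kappa,\rho,e^{i\beta})$. This proves (i).

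If either assertion of (ii) fails, expand in Puiseux series at κ = ∞ or at ρ = ∞, respectively. By (8), every $s_j$ has a pole. The term $\prod s_j$ then dominates the trace, which cannot be constant. ∎

For fixed κ and ψ, the lemma has three consequences.

- **(C1)** For fixed ρ and β, the solutions are isolated.
- **(C2)** The solutions with a prescribed trace form a set of dimension at most one.
- **(C3)** If β is fixed and all $g_j\ne0$, the solutions with a prescribed trace are isolated in (x, ρ).

*Proof of Proposition 1.* If q is even and cos φ = 0, system (3) has period π, and G is the square of the time-π map. In this *symmetric case* we work with the latter map, that is, with sequences satisfying $x_{j'}=-x_j$. There are then q/2 unknowns and no partners among them, and Lemma 1 holds unchanged. A fold of this map is a fold of G, and a fixed point with trace in (1, 2) is elliptic for G.

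**Step 1: existence of solutions.** Fix κ, and let $x^\perp$ be the component of x orthogonal to ker L. The first harmonic of ρg lies in ker L and is an invertible linear function of $\rho e^{i\beta}\in\mathbb R^2$. The third harmonic is orthogonal to ker L; for q = 4 it vanishes. Hence

$$(x^\perp,\rho e^{i\beta})\mapsto Lx^\perp-\rho g$$

is a homeomorphism onto the space of sequences.

The remaining term of (6) is bounded. So $x^\perp$ and ρ are bounded on all solutions, and Brouwer's theorem gives a solution with any prescribed component of x in ker L.

Take ψ = 0. By (C1), only countably many x occur with ρ = 0. The solutions with ρ > 0 therefore form a set of dimension at least two, and by (C2) one of them is nondegenerate. Moving β slightly, we may assume that all $g_j\ne0$. Fix this β.

**Step 2: the largest drift.** Let $\rho^*>0$ be the supremum of ρ over the nondegenerate solutions with ψ ∈ ℍ. The component of x in ker L can be absorbed into ψ. Hence a maximizing sequence may be assumed to converge to a solution $(x^*,\psi^*,\rho^*)$, which is necessarily degenerate.

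By (C1) there is a small closed ball B around $x^*$ such that, for nearby parameters, no solution lies on ∂B and all solutions in B have trace within 1 of 2. Fix a late term of the sequence, with parameters ψ and $\rho_1$. All solutions with $\rho>\rho^*$ are degenerate, so by (C3) there is a nearby $\rho_2>\rho^*$ with no solution in B.

The degree of (6) on B is therefore zero. By (C3), we can choose ρ near $\rho_1$ so that B contains solutions and all of them are nondegenerate. Both signs of det A occur among them, so one has trace in (1, 2). This proves (a).

Now take κ ∈ I. For all nearby (κ, β) there is still a solution in B at $\rho_1$ and none at $\rho_2$. At the largest $\rho\in[\rho_1,\rho_2]$ with a solution in B, that solution is degenerate. So the degenerate solutions project onto an open set of (κ, β), and they contain a connected two-dimensional analytic manifold Σ with κ ∈ I and ρ > 0. We show that a generic point of Σ is a fold.

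**Step 3: expansion at infinity.** By Lemma 1, ρ and $e^{i\beta}$ are algebraically independent over **k**, and κ and the $e^{i\xi_n}$ are algebraic over $\mathbf k(e^{i\beta},\rho)$. Expand them as Puiseux series in 1/ρ, with coefficients in the algebraic closure of $\mathbf k(e^{i\beta})$. Orders and limits below refer to these formal series. Note that elements of **k**, such as the $c_n$, count as coefficients.

Since det A = 0, some $s_j$ is bounded. By (8),

$$\kappa=\pm(\rho g_j+c_j)+O(1/\rho),\qquad\cos\xi_n\to\pm g_n/g_j,\qquad s_n^2=\rho^2(g_j^2-g_n^2)+O(\rho).$$

Thus $s_n$ has a pole unless n is j or its partner.

It is enough to prove that every $v\in\ker A$ satisfies

$$v_n=o(1)\,v_j\quad\text{for all } n\ne j.\tag{9}$$

Indeed, the kernel is then one-dimensional, and with $v_j=1$ both sums in (7) have limit ±1. They are therefore nonzero functions on Σ.

Property (9) follows from the equations Av = 0 whenever $s_j$ is the only bounded entry. This settles odd q and the symmetric case.

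**Step 4: even q with cos φ ≠ 0.** Put

$$p_n=x_n+x_{n'},\qquad Z_n=e^{i\xi_n},\qquad\Pi_n=Z_nZ_{n'}=e^{i(p_n+2\varphi)},$$

$$m_n=c_n+c_{n'}=-(Lp)_n=\tfrac\kappa2(Z_n+Z_{n'})(1+1/\Pi_n).$$

Since $s_{j'}^2-s_j^2=m_j(2\rho g_j+c_j-c_{j'})$, the entry $s_{j'}$ has a pole unless $m_j=0$. So assume $m_j=0$.

For n ≠ j, j′, the limit $z_n$ of $Z_n$ satisfies $z_n+1/z_n=\pm2g_n/g_j$ and is transcendental over **k**. The limit of $Z_{n'}$ is $-z_n$ or $-1/z_n$, so the limit of $\Pi_n$ is $-z_n^2$ or −1. Hence:

(∗) *If n ≠ j, j′ and $p_n$ is constant on Σ, then $\Pi_n=-1$ and $m_n=0$.*

For q = 4, the equation $m_j=0$ means $p_{j+1}=0$. Then (∗) gives $e^{2i\varphi}=-1$, a contradiction. For q ≥ 6, it means that $Z_{j'}=-Z_j$ or $\Pi_j=-1$.

Suppose $Z_{j'}=-Z_j$. Then $s_{j'}=-s_j$, so $A_{jj}+A_{j'j'}=-4\cot\alpha\ne0$. Exchanging j and j′ if necessary, we may assume that $A_{j'j'}$ has a nonzero limit. The sites j and j′ are not adjacent, so (9) holds.

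Suppose finally that $\Pi_j=-1$; we derive a contradiction. Here $p_j$ is constant, and so is $p_{j+1}+p_{j-1}=2p_j\cos\alpha$. Writing ± for the indices j ± 1, we see that $\Pi_+\Pi_-$ is a complex constant. These two sites are not partners, so $g_+^2\not\equiv g_-^2$. At $\beta=\tau_j$ we have $g_j=0$ and $g_\pm=\pm g(\alpha)\ne0$.

The limits of $\Pi_\pm$ cannot be $-z_+^2$ and $-z_-^2$. Otherwise $z_+z_-=e^{i\omega}$ would be constant, which gives the identity

$$g_+^2+g_-^2-2g_+g_-\cos\omega=g_j^2\sin^2\omega.$$

At $\beta=\tau_j$ this forces cos ω = −1, and then $g_+\equiv-g_-$. Nor can exactly one of the two limits be transcendental. So both are −1, and $\Pi_+\Pi_-=1$.

If $\Pi_\pm\ne-1$, then $m_\pm\ne0$, and the formula for $m_n$ gives

$$\Big(\frac{m_+}{m_-}\Big)^2\to\frac{(z_+-1/z_+)^2}{(z_--1/z_-)^2}=\frac{g_+^2-g_j^2}{g_-^2-g_j^2}.$$

The left side lies in **k**, so the right side does not depend on β. It equals 1 at $\beta=\tau_j$, which again gives $g_+^2\equiv g_-^2$. Hence $\Pi_\pm=-1$, the $p_\pm$ are constant, and $m_\pm=0$.

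Whenever $m_n=0$ and $p_{n-1},p_n$ are constant, $p_{n+1}$ is constant too. Induction with (∗) now gives m = 0, that is, Lp = 0. But $p_{n'}=p_n$, whereas elements of ker L change sign between partners. So p = 0 and $e^{2i\varphi}=\Pi_j=-1$, contrary to cos φ ≠ 0. ∎

## 3. The number of coexisting attractors

**Lemma 2.** *For fixed κ, small ε and |θ| ≤ 1, all fixed points of $F^q$ lie in a disc of radius C/ε.*

*Proof.* On a 2π-periodic solution of (2), put $M=\|x\|_{L^4(0,2\pi)}$ and $Y=y+\varepsilon^3x^3/3-\varepsilon\theta x$. Between pulses $Y'=-x$, and the jumps of Y are at most κ. Since y has mean zero,

$$\sup|Y|\le C(1+M+\varepsilon^3M^3).$$

Between pulses, $\tfrac12(x^2+Y^2)'=\varepsilon\theta x^2-\varepsilon^3x^4/3$. Integrating over a period and including the jumps gives

$$\varepsilon^3M^4\le C(\varepsilon M^2+1+M+\varepsilon^3M^3).$$

Thus M ≤ C/ε. The same bound follows successively for sup|Y|, ∫|x′|, sup|x| and sup|y|. ∎

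*Proof of Theorem 1.* Let Q be the closed unit square. Let $\mathcal N(P)$ be the number of attracting fixed points of f in Q, and let $\mathcal N_0(W,\psi)$ be the number of elliptic fixed points of G in Q. The total number of attracting fixed points of $F^q$ is $\int\mathcal N\,dw_0$.

By Lemma 2, only bounded W contribute. On compact sets of P the function $\mathcal N$ is bounded, by the uniform finiteness of the number of components in an analytic family [12].

Let Z be the closed set of (W, ψ) for which W = 0, or G has a fixed point in Q with trace ±2, or G has a fixed point on ∂Q. This set has measure zero. For the trace condition this follows from (C2). For the boundary condition, note that the fixed points are countable by (C1), and that adding ψ(w) to ψ translates them by −w; then apply Fubini's theorem.

Near any point outside Z, we have $\mathcal N=\mathcal N_0$ for small ε > 0 and θ. Indeed, saddles remain saddles, and elliptic points become sinks by (4).

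In the variable εw, the map F tends to a rotation through α. So points of period less than q have εw → 0 and contribute o(ε⁻²). Now (5) gives

$$\varepsilon^2N\longrightarrow\frac1q\int_{\mathbb R^2}\int_{\mathbb H}\mathcal N_0(W,\psi)\,d\psi\,dW.\tag{10}$$

The limit is positive by Proposition 1(a), since an elliptic point can be translated into the interior of Q and persists. ∎

As an example, take q = 4, φ = π/2 and κ < 2. Adding partner equations in (6) gives $|p_1|\le\kappa|p_0|/2$ and $|p_0|\le\kappa|p_1|/2$, so p = 0. What remains is $\kappa\cos\xi_j=\rho g_j$ for j = 0, 1.

When both $|\rho g_j|<\kappa$, there are four solutions in each cell of area 4π². The time-π map has trace $2-s_0s_1$, so two of them are elliptic for almost every W. Integrating over W gives

$$N\sim\frac2{\pi^2}\Big(\frac{\omega_0K}{\pi T|\mu|}\Big)^{2/3}\int_0^{\pi/4}(\cos\beta)^{-2/3}\,d\beta.$$

## 4. The transition to chaos with a change of pulse amplitude

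We use two theorems on analytic maps.

*Ushiki [7].* A real plane diffeomorphism which extends to an automorphism of ℂ² has no homoclinic connection. That is, no unstable branch of a saddle coincides with a stable branch.

*Takens [8]* (see also [9]). Consider a real-analytic one-parameter family with a saddle whose multipliers satisfy 0 < λ < 1 < σ, with log σ/log λ nonconstant. Suppose there are compact arcs $\Gamma^u\subset W^u$ and $\Gamma^s\subset W^s$, varying continuously over a closed parameter interval, such that:

- neither arc ever contains an endpoint of the other;
- the arcs are disjoint at one end of the interval;
- the arcs cross at the other end.

Then the interval contains a quadratic homoclinic tangency which unfolds generically.

Takens' theorem and the results quoted in the proof of Theorem 2 concern neighbourhoods of compact sets of orbits. It therefore does not matter whether F is onto.

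**Proposition 2.** *Suppose G has a fold at κ₀ ∈ I for some $W_*\ne0$ and $\psi_*$. Let P be sufficiently close to $P_*=(W_*,\psi_*,0,0)$, with ε > 0. Then f has a dissipative saddle near the fold point which, at some κ ∈ I, has a generically unfolding quadratic homoclinic tangency.*

*Proof.* **Step 1: a small loop.** At the fold, DG is a Jordan block. Take a linear function X that is nonzero on its eigenvector, and put $Y=X\circ f-X$. In these local coordinates,

$$f(X,Y)=(X+Y,\ Y+\Phi(X,Y,\kappa)).$$

The fold conditions are $\Phi=\Phi_X=0$ and $\Phi_{XX}\Phi_\kappa\ne0$ at Y = 0. So for P near $P_*$ the fold persists, at a parameter $\kappa_P$.

Its multipliers are 1 and 1 − ν, where ν → 0 as $P\to P_*$. By (4), ν > 0 when ε > 0. After a shift and a scaling of the coordinates,

$$\Phi=-\Lambda+X^2-\nu Y+O\big(|X|^3+|XY|+Y^2+|\Lambda|(|X|+|Y|+|\Lambda|)\big),$$

where Λ is a nonzero multiple of $\kappa-\kappa_P$. Set $\Lambda=h^4$ and replace (X, Y) by $(h^2X,h^3Y)$. Then

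$$f=\mathrm{id}+hV_b+O(h^2),\qquad V_b=(Y,\ X^2-1-bY),\qquad b=\nu/h.$$

The remainder is uniform in P, together with its derivatives, on compact sets of (X, Y).

The field $V_0$ has a saddle at (1, 0), with a homoclinic loop through (−2, 0). Fix a small $b_0>0$. For $0\le b\le b_0$, the first arcs of the two loop branches near (−2, 0) are graphs $X^u(Y)$ and $X^s(Y)$ over |Y| ≤ 1. For $b=b_0$ the energy $Y^2/2+X-X^3/3$ decreases along orbits, so $X^u>X^s$: the unstable branch passes inside the stable one.

As h → 0, the map $f^{\lfloor1/h\rfloor}$ approaches the time-one map of $V_b$ in $C^1$, uniformly in $b\le b_0$. Hence there is $h_1>0$ such that both statements also hold for the saddle of f when $h\le h_1$. We take $h_1$ so small that the corresponding values of κ lie in I.

Thus $\Delta(Y,h)=X^u-X^s$ is defined and analytic for $\nu/b_0\le h\le h_1$, and is positive at $h=\nu/b_0$.

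**Step 2: the first crossing.** First take $P=P_*$ and $h=h_1$. Close the two branches by a segment on Y = 0. The region obtained and its image differ by the strip between the two graphs over one step of the map. Since G preserves area, Δ either changes sign or vanishes identically. Ushiki's theorem excludes the second possibility. So $\Delta(\cdot,h_1)$ takes negative values, and this remains true for P near $P_*$.

Fix such a P with ε > 0. Let $h_*$ be the infimum of those $h\ge\nu/b_0$ for which Δ takes a negative value, and put $t=h-h_*$. The function $\Delta(\cdot,h_*)$ is nonnegative and has a zero. It does not vanish identically, because an area-contracting map has no invariant disc.

We therefore have a one-sided tangency of finite order at t = 0, with crossings nearby for arbitrarily small t > 0.

The multipliers of the saddle satisfy λσ < 1. As h → 0 they tend to 1 − ν and 1, so log σ/log λ tends to zero. This ratio is analytic and nonzero for h > 0, so it is nonconstant on every interval.

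**Step 3: the arcs.** Tangencies without crossing might persist for t < 0. We therefore construct Takens' arcs from a second turn of the unstable manifold.

From here on, (x, y) denote analytic coordinates in a small square U around the saddle. They are chosen so that $W^s_{loc}=\{y=0\}$, $W^u_{loc}=\{x=0\}$, and the inside of the loop is the quadrant x, y > 0. Each step of f multiplies x by $\lambda(1+O(|x|+|y|))$ and y by $\sigma(1+O(|x|+|y|))$. Along an orbit segment in U, the sum of these errors is bounded by a constant times the size of U. So for small U,

$$x_k=\lambda^kx_0A_k,\qquad y_0=\sigma^{-k}y_kB_k,\qquad|A_k-1|,\ |B_k-1|<0.1.\tag{11}$$

Take points $(x^+,0)$ and $(0,y^-)$ of the tangency orbit well inside U. Near the first, $W^u$ is a graph $y=D(x,t)$. Near the second, $W^s$ is a graph $x=S(y,t)$. At t = 0 we have D > 0 and S < 0 away from these points.

By Puiseux's theorem, for small t > 0 the function max S is increasing, and

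$$\max S\asymp-\min D\asymp t^m\quad\text{for some }m>0.$$

The critical points of $D(\cdot,t)$ form finitely many continuous branches. Each critical value is identically zero or comparable to a power of t.

Let $\lambda_0,\sigma_0$ be the multipliers at t = 0. For large k, define $t'<t''$ by

$$\max S(\cdot,t')=\tfrac14\lambda_0^kx^+,\qquad\max S(\cdot,t'')=4\lambda_0^kx^+.$$

On $[t',t'']$ we have $t\asymp\lambda_0^{k/m}$. Hence $\lambda^k\sim\lambda_0^k$, $\sigma^k\sim\sigma_0^k$ and $\min D=o(\sigma_0^{-k})$. Each critical value of D is either $O(\sigma_0^{-k})$, or positive and much larger than $\sigma_0^{-k}$.

Start at a branch of absolute minima of D. Move left to the first critical point of the second kind, or to the end of the graph if there is none. On the last monotone piece, stop where $D=C\sigma_0^{-k}$. Here $C>4y^-$ is a constant exceeding the bounds for the critical values of the first kind.

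This defines an arc J of the graph which is continuous in t and on which $D\le C\sigma_0^{-k}$. It shrinks to $(x^+,0)$ as k → ∞. Put $\Gamma^u=f^k(J)$, and let $\Gamma^s$ be the graph of S over $|y-y^-|\le\delta$.

By (11), the points of J which stay in U for k steps land in the band

$$\tfrac12\lambda_0^kx^+<x<2\lambda_0^kx^+.$$

The other points leave U only during a bounded number of final steps. They land near a fixed compact arc of $W^u$ which does not contain $(0,y^-)$, so they miss $\Gamma^s$ if δ is fixed small enough. Takens' conditions now follow.

- The endpoints of $\Gamma^s$ have x < 0, so they are not on $\Gamma^u$.
- One endpoint of $\Gamma^u$ has y < 0. The other has $y>2y^-$ or has left U. Neither is on $\Gamma^s$.
- At $t'$, the arc $\Gamma^s$ lies to the left of the band, so the arcs are disjoint.
- At $t''$, the arc $\Gamma^s$ passes across the band, while a part of $\Gamma^u$ runs along the band from y < 0 to $y>y^-+\delta$. So the arcs cross.

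Takens' theorem completes the proof. ∎

*Proof of Theorem 2.* Take a fold from Proposition 1(b). By (5), at least cε⁻² separated base points have parameters P to which Proposition 2 applies. They give the required saddle cycles and tangencies.

Generic tangencies of the same saddle accumulate on a given one [13, Ch. 3]. Since log σ/log λ is analytic and nonconstant, resonances up to any fixed order occur only at isolated parameters. We may therefore choose the tangency so that the saddle is linearizable with any prescribed finite smoothness.

Near such a tangency, the Mora–Viana theorem [18] gives a positive measure set of parameters with strange attractors. The Newhouse–Robinson theorem [19] gives intervals with residual sets of parameters having infinitely many sinks. These are (b) and (c).

For (a), we use the theorem of Kan, Koçak and Yorke [14]: arbitrarily near a generic dissipative tangency there are generic tangencies both creating and destroying intersections as the parameter increases. Choose one that creates them, at t = 0, and pass to an iterate with positive multipliers.

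We need the usual rescaling [13, Ch. 3] on complex domains, so let us derive it in that form. Use the coordinates of Step 3. Let $(R_1,R_2)$ be the iterate taking $(0,y^-)$ to $(x^+,0)$. At this point $\partial_yR_2=0$, while $\partial_yR_1$, $\partial_y^2R_2$ and $\partial_tR_2$ are nonzero.

Estimate (11) also holds for complex orbits, with $A_k$ and $B_k$ holomorphic in $(x_0,y_k,t)$ on a fixed polydisc. The return map is given by

$$\bar x_0=R_1(\lambda^kx_0A_k,y_k,t),\qquad\sigma^{-k}\bar y_kB_k(\bar x_0,\bar y_k,t)=R_2(\lambda^kx_0A_k,y_k,t).$$

Choose $t_k=O(\sigma^{-k})$ so that the second equation holds at $x_0=\bar x_0=x^+$ and $y_k=\bar y_k=y^-$. With σ evaluated at $t_k$, substitute

$$x_0=x^++\sigma^{-k}\xi,\qquad y_k=y^-+\sigma^{-k}\eta,\qquad t=t_k+\sigma^{-2k}M.$$

Multiply the two equations by $\sigma^k$ and $\sigma^{2k}$. By Cauchy's estimates, up to errors $O((\lambda\sigma)^k+k\sigma^{-k})$, the variable $\bar\xi$ is affine in η, and $\bar\eta$ is a quadratic polynomial in η plus a multiple of M. All coefficients are bounded, and the leading ones are bounded away from zero.

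After affine changes of variables and parameter, the return maps therefore converge to

$$(\xi,\eta)\mapsto(\eta,\ M-\eta^2)$$

uniformly on compact subsets of ℂ³. Since the tangency creates intersections, M increases with κ.

Every real holomorphic family sufficiently close to this one has a complete cascade with Feigenbaum's ratio, ending in a Cantor attractor. This is the theorem of Collet, Eckmann and Koch [15], combined with the transversality of the quadratic family to the stable manifold of the renormalization fixed point [16]; see also [17, §4]. This proves (a) for every large k. ∎

## Conclusion

At distance |μ|^(−1/3) from the origin, weak Van der Pol dissipation turns the stochastic web into an area-preserving web with drift. Its elliptic points determine the number of stable cycles of period q, which is asymptotic to a positive multiple of |μ|^(−2/3) for every resonance order, pulse phase and amplitude.

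Its folds occur at a dense set of amplitudes, and each produces Feigenbaum cascades and strange attractors in the dissipative system. The restriction of the period-doubling transition to q = 3 stated in [1] therefore does not hold.

The cascades constructed here belong to secondary attractors of long period and occupy narrow parameter windows. The threshold ε₀ is not estimated. The results are thus compatible with the hard transitions seen in [1] for low-period attractors at particular parameter values.
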